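\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\db}[1]{\bD^b(#1)}
\newcommand{\dbg}[1]{\bD^b_G(#1)}
\newcommand{\dsing}[1]{\bD_{\rm Sg}(#1)}
\newcommand{\dsingg}[1]{\bD^G_{\rm Sg}(#1)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
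\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\hE}{\widehat E}
\newcommand{\lto}{\longrightarrow}
\newcommand{\rhom}{\bR\underline{\mathcal Hom}}
\newcommand{\send}{\underline{\mathcal End}}
\DeclareMathOperator{\DB}{DB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}

\title[Kn\"orrer periodicity of period one]{Triangulated categories of
singularities and Kn\"orrer periodicity of period one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct equivalences between triangulated categories of singularities of
projective Gorenstein varieties whose dimensions differ by an odd number. We also
prove that any such equivalence forces the Grothendieck group of the category to
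be annihilated by a power of two. The construction comes from a duality for
Landau--Ginzburg models along an elliptic curve. It gives models whose D-branes
of type B do not change when a single square is added to the superpotential, and
it exchanges transversal singularities of types $A_{2k-1}$ and $D_{k+1}$.
\end{abstract}

\maketitle

\section*{Introduction}

The triangulated category of singularities $\dsing{X}$ of a variety $X$ is
obtained from the bounded derived category of coherent sheaves by killing the
perfect complexes \cite{Bu, Or1}. It vanishes when $X$ is smooth and depends only
on a neighborhood of the singular locus. When $X$ is a fiber of a function $W$ on
a smooth variety, it describes D-branes of type B in the Landau--Ginzburg model
with superpotential $W$. One would therefore like to know which varieties have
equivalent categories of singularities, and what such varieties have in common.

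They need not have the same dimension. Kn\"orrer \cite{Kn} showed that the
category does not change if two squares of new variables are added to $W$, and
Orlov \cite{Or2} found a far-reaching geometric generalization of this fact.
Further equivalences are induced by derived equivalences of total spaces
\cite{BP}. In all these constructions the dimension changes by an even number.

For isolated Gorenstein singularities this is not an accident. Kalck \cite{Ka2}
proved that in this case the dg categories of singularities can be equivalent in
different dimensions only because of Kn\"orrer periodicity. Answering a question
of Shinder, he also showed that adding a single square to an isolated
hypersurface singularity always changes the triangulated category
\cite[Appendix]{Ka1}. The paper \cite{Ka1} does contain an equivalence between
dimensions two and three, but the rings involved are not Gorenstein.

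In this paper we show that non-isolated singularities behave differently, even
when they are hypersurface singularities. Let $C$ be the elliptic curve
$\CC/\ZZ[i]$. There is a line bundle $L$ of order two on $C$ with the following
property. If $M$ is the total space of $L$ and $t^2$ is the natural quadratic
function on $M$, then for every smooth variety $S$ with a function $f$ the
Landau--Ginzburg models
$$
(S\times M,\; f+t^2)\qquad\text{and}\qquad (S\times M\times\Af^1,\; f+t^2+u^2)
$$
have equivalent categories of B-branes (Corollary \ref{one}). Thus Kn\"orrer
periodicity has period one for these models. In particular, there are normal
projective Gorenstein varieties of all dimensions $n\ge3$ with one and the same
nonzero category of singularities (Corollary \ref{alln}). As far as we know,
these are the first singular equivalences between Gorenstein varieties which
change the parity of the dimension. In the opposite direction, we prove that a
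singular equivalence between projective Gorenstein varieties preserves the parity
unless the Grothendieck group of the category is annihilated by a power of two
(Theorem \ref{parity}).

The examples are a special case of a duality which applies to any
Landau--Ginzburg model with an involution (Theorem \ref{main}). Another special
case is a quadratic counterpart of the reduction of dimension in \cite{Or2}.
There the superpotential $f+gx$ is traded for the divisor $g=0$. Here, after a
twist along an elliptic curve, $f+gx^2$ is traded for the double cover branched
over this divisor (Theorem \ref{cover}). It follows that the category of
singularities determines neither the Milnor number nor the corank of the
transversal singularity, and that it does not determine the Kodaira dimension of
the singular locus. This should be compared with the local reconstruction
theorems of \cite{HK, Ma}. We do not obtain a classification of singular
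equivalences of Gorenstein varieties; our results settle only the parity question
and the questions just listed.

Several ingredients are known. Variation of a quadratic form over a base twists
the category of matrix factorizations \cite{Pr, Te}. An odd square can be removed
at the cost of an involution or an additional grading \cite{Kn, Cr}. The
singularities $A_{2k-1}$ and $D_{k+1}$ are orbifolds of each other
\cite{CR, Io}. The idea of applying the Fourier--Mukai transform to a free
quotient of a product with an abelian variety appears in \cite{Sc, AB}. The new
step is to cancel the failure of the Poincar\'e bundle to be invariant under a
translation against the same failure of a spinor sheaf on a family of quadrics.
This is what allows us to end with ordinary varieties on both sides.

\section{Triangulated categories of singularities and involutions}

All schemes are quasi-projective over $\CC$, and all functors are $\CC$-linear.
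We write $\db{X}$ for the bounded derived category of coherent sheaves on $X$.
For a vector bundle $\cE$ we denote by $\Tot(\cE)$ its total space and by
$\PP(\cE)$ the bundle of lines in $\cE$. Pullbacks of sheaves and functions along
projections are often denoted by the same letters.

Throughout the paper $G$ is the group of order two and $\chi$ is its nontrivial
character. If $G$ acts on $X$, then $\dbg{X}$ is the bounded derived category of
equivariant coherent sheaves. An object of this category is called perfect if
the underlying complex is perfect.

\begin{definition}
The categories $\dsing{X}$ and $\dsingg{X}$ are the quotients of $\db{X}$ and
$\dbg{X}$ by the subcategories of perfect objects. A {\sf potential} on a smooth
variety $V$ is a flat morphism $W:V\to\Af^1$. We denote its scheme-theoretic
zero fiber by $V_0$ and put
$$
\DB(V,W)=\dsing{V_0},\qquad \DB^G(V,W)=\dsingg{V_0}.
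$$
In the second case $G$ acts on $V$ and $W$ is invariant.
\end{definition}

If the action on $X$ is free, then $\dsingg{X}\cong\dsing{X/G}$. A pair of
adjoint exact functors, both of which preserve perfect objects, induces an
adjoint pair on the quotients \cite[Lemma 1.1]{Or2}. This has the following
consequence.

\begin{lemma}\label{lift}
Let $G$ act on $X$ and $Y$. Let $\Phi:\db{X}\to\db{Y}$ be an exact functor with a
right adjoint $\Psi$, and assume that both preserve perfect complexes. Suppose
that $\Phi$, $\Psi$ and the adjunction morphisms lift to the equivariant
categories. If $\Phi$ induces an equivalence $\dsing{X}\cong\dsing{Y}$, then its
lift induces an equivalence $\dsingg{X}\cong\dsingg{Y}$.
\end{lemma}

\begin{proof}
In either setting the induced functor is an equivalence if and only if the cones
of all adjunction morphisms $A\to\Psi\Phi A$ and $\Phi\Psi B\to B$ are perfect.
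Perfectness is checked after forgetting the action.
\end{proof}

We also need the locality property of \cite{Or1} in its equivariant form.

\begin{lemma}\label{loc}
Let $U\subset X$ be an open subscheme containing $\Sing(X)$. Then restriction
gives an equivalence $\dsing{X}\cong\dsing{U}$. If $U$ is $G$-invariant, it also
gives an equivalence $\dsingg{X}\cong\dsingg{U}$.
\end{lemma}

\begin{proof}
In both cases the derived category of $U$ is the quotient of that of $X$ by the
complexes with cohomology supported on $X\setminus U$. Since $X$ is regular
along $X\setminus U$, a complex on $X$ is perfect exactly when its restriction to
$U$ is perfect.
\end{proof}

The next statement is the form of Kn\"orrer periodicity that we use.

\begin{theorem}[Orlov]\label{kn}
Let $f$ be a potential on a smooth variety $S$ and let $\cE$ be a vector bundle
on $S$. Endow $T=\Tot(\cE\oplus\cE^\vee)$ with the potential
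$W=f+\langle\cdot,\cdot\rangle$. Let $Z=\Tot(\cE^\vee|_{S_0})$, with the
projection $p:Z\to S_0$ and the embedding $i:Z\to T_0$. Then $i_*p^*$ induces an
equivalence $\DB(S,f)\cong\DB(T,W)$. If all the data are $G$-equivariant, it also
induces an equivalence $\DB^G(S,f)\cong\DB^G(T,W)$.
\end{theorem}

This is \cite[Theorem 2.1 and Remark 2.9]{Or2}, applied on $\Tot(\cE)$ to the
section of $\cE\oplus\cO$ formed by the tautological section and $f$. The divisor
which appears there is a partial compactification of $T_0$. It is smooth at
infinity, so Lemma \ref{loc} applies.

Let $P$ be a line bundle on $S$ with an isomorphism $P^{\otimes2}\cong\cO_S$. If
$w$ is the tautological section of $P$ on $\Tot(P)$, then $w^2$ is a function.
The following is a global version of another result of Kn\"orrer \cite{Kn}.

\begin{proposition}\label{root}
Let $f$ be a potential on a smooth variety $S$, and let $G$ act on $\Tot(P)$ by
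$w\mapsto-w$. Then
$$
\DB^G(\Tot(P),\,f+w^2)\cong\DB(S,f).
$$
\end{proposition}

\begin{proof}
The zero fiber $X$ of $f+w^2$ is a flat double cover $\pi:X\to S$. The equation
$w=0$ defines a Cartier divisor $i:S_0\hookrightarrow X$. The functor
$$
I:\db{S_0}\lto\dbg{X},\qquad I(A)=i_*A\otimes\chi,
$$
has the left adjoint $B\mapsto(\bL i^*B\otimes\chi)^G$. Both functors preserve
perfect objects. The cone of the morphism $\bL i^*i_*A\to A$ is a shift of the
tensor product of $A$ with the conormal bundle of $S_0$. The group acts on this
bundle by $\chi$, so the cone has no invariants. Hence $I$ is fully faithful, and
so is the induced functor $\overline I:\dsing{S_0}\to\dsingg{X}$.

Let $\cF$ be an equivariant coherent sheaf on $X$ and put
$\cF_+=(\pi_*\cF)^G$. The natural map $\pi^*\cF_+\to\cF$ is an isomorphism on
invariants. Thus $G$ acts on its kernel and cokernel by $\chi$. Multiplication by
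$w$ changes the character, so these two sheaves are annihilated by $w$ and lie in
the image of $I$. The sheaf $\pi^*\cF_+$ is perfect, because $S$ is smooth and
$\pi$ is flat. The essential image of $\overline I$ is a triangulated
subcategory, and we have shown that it contains every sheaf $\cF$. Therefore it
is the whole category.
\end{proof}

We now turn to Gorenstein schemes. For isolated singularities the next
proposition goes back to Auslander. In general it follows from a theorem of
Amiot.

\begin{proposition}\label{serre}
Let $X$ be a projective Gorenstein scheme of pure dimension $n$. Then the spaces
of morphisms in $\dsing{X}$ are finite dimensional, and
$(\cdot)\otimes\omega_X[n-1]$ is a Serre functor on this category.
\end{proposition}

\begin{proof}
The first statement is proved in \cite[\S1]{Or1}. Put
$\nu=(\cdot)\otimes\omega_X[n]$. This autoequivalence of $\db{X}$ preserves
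perfect complexes. Serre duality gives a bifunctorial nondegenerate pairing
between $\Hom(R,A)$ and $\Hom(A,\nu R)$ for perfect $R$ and arbitrary $A$.

By \cite[Theorem 1.3]{Am}, such a pairing induces a bifunctorial pairing between
$\Hom(A,B)$ and $\Hom(B,\nu A[-1])$ in the quotient category. It is nondegenerate
provided that there are morphisms $R\to A$ and $\nu A\to R'$, with $R$ and $R'$
perfect, for which the maps
$$
\Hom(A,B)\lto\Hom(R,B),\qquad \Hom(B,\nu A)\lto\Hom(B,R')
$$
of morphism spaces in $\db{X}$ are injective.

Take for $R$ the stupid truncation in degrees $\ge-k$ of a locally free
resolution of $A$. For large $k$ the cone of $R\to A$ is a sheaf placed in degree
$-k-1$. It has no nonzero morphisms to $B$, which gives the first injectivity.
The complex $R'$ is obtained in the same way by means of the duality
$\rhom(\cdot,\cO_X)$, which preserves $\db{X}$ because $X$ is Gorenstein.
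\end{proof}

\begin{theorem}\label{parity}
Let $X$ and $Y$ be projective Gorenstein schemes of pure dimensions $n$ and $m$
such that $\dsing{X}\cong\dsing{Y}$ as triangulated categories. If $n-m$ is odd,
then
$$
2^{\,n+m+1}\cdot K_0(\dsing{X})=0 .
$$
\end{theorem}

\begin{proof}
Identify the two Grothendieck groups. An equivalence commutes with Serre
functors, so Proposition \ref{serre} gives the equality of operators
$$
(-1)^{n-1}[\omega_X]=(-1)^{m-1}[\omega_Y].
$$
Thus $[\omega_Y]=-[\omega_X]$. The group $K_0(\dsing{X})$ is a quotient of the
Grothendieck group of coherent sheaves, on which $1-[\omega_X]$ lowers the
filtration by dimension of support. Hence $(1-[\omega_X])^{n+1}=0$, and
similarly $(1-[\omega_Y])^{m+1}=0$. These two nilpotent operators commute, and
their sum is $2$.
\end{proof}

\section{Duality along an elliptic curve}

Let $E$ be an elliptic curve, let $a\in E$ be a point of order two, and let
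$\tau$ be the translation by $a$. Denote by $\hE$ the dual curve and by $\cP$ the
normalized Poincar\'e bundle on $E\times\hE$. The restriction
$P=\cP|_{a\times\hE}$ is a line bundle of order two, and
\begin{equation}\label{poin}
(\tau\times\mathrm{id})^*\cP\cong\cP\otimes P .
\end{equation}
We fix an isomorphism $P^{\otimes2}\cong\cO$.

Consider the bundle $\cS=\cO\oplus P$ on $\hE$ and the variety
$H=\Tot(\send\,\cS)$. Its points are matrices $\varphi$, and we let $G$ act on it
by the involution $c$, where
$$
\varphi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\qquad
c(\varphi)=\begin{pmatrix}\delta&\gamma\\ \beta&\alpha\end{pmatrix},
\qquad \alpha,\delta\in\cO,\quad \beta,\gamma\in P .
$$
In other words, $c$ is conjugation by the isomorphism $s:\cS\to\cS\otimes P$
which interchanges the summands. The function
$\det\varphi=\alpha\delta-\beta\gamma$ is invariant.

Let $V$ be a smooth variety with an action of $G$ and an invariant potential $W$.
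We let $G$ act on $E$ by $\tau$. The diagonal action on $E\times V$ is free, so
the quotient is a smooth variety. The main result of this section is the
following.

\begin{theorem}\label{main}
There is an equivalence of triangulated categories
$$
\DB\bigl((E\times V)/G,\;W\bigr)\;\cong\;\DB^G\bigl(H\times V,\;W+\det\varphi\bigr).
$$
\end{theorem}

To have adjoint functors we compactify $H$. Let
$\overline H=\PP(\send\,\cS\oplus\cO)$, with homogeneous coordinates
$(\varphi:z)$ in the fibers, and define
$$
Y=\{\det\varphi+Wz^2=0\}\subset\overline H\times V,\qquad
Q=\{\det\varphi=0\}\subset\overline H,\qquad
\Lambda=\{\alpha=\beta=0\}\subset Q .
$$
The open part $z\ne0$ of $Y$ is the zero fiber of $W+\det\varphi$. Since the
quadratic form $\det$ is nondegenerate, $Y$ is smooth along $z=0$. By Lemma
\ref{loc}, the theorem says that $\dsingg{E\times V_0}\cong\dsingg{Y}$.

These schemes form a commutative diagram
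\begin{equation}\label{diag}
\vcenter{\xymatrix{
\Lambda\times V_0\ar@{^{(}->}[r]\ar[dr]_{\lambda}\ar@/^1.6pc/[rr]^{i}
& Q\times V_0\ar@{^{(}->}[r]_-{j}\ar[d]^{\rho} & Y\ar[d]\\
& \hE\times V_0\ar@{^{(}->}[r] & \hE\times V
}}
\end{equation}
in which the square is cartesian and the three downward arrows are flat and
projective. In particular, $j$ is the embedding of a Cartier divisor.

The embedding $i$ is regular as well. Indeed, $\Lambda\times V_0$ is cut out in
$\overline H\times V$ by the regular sequence $\alpha,\beta,W$. The equation of
$Y$ is the combination of these three elements with the coefficients
$\delta,-\gamma,z^2$, which have no common zero on $\Lambda$. So locally it can
replace one element of the sequence.

The subvariety $\Lambda$ is not invariant under $c$. We therefore work with the
spinor sheaf
$$
\cC=\Coker\bigl(\varphi:\cS\otimes\cO_{\overline H}(-1)\lto\cS\bigr).
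$$
It is annihilated by $\det\varphi$, so it is a sheaf on $Q$.

\begin{lemma}\label{spin}
{\rm 1)} There is an exact sequence of sheaves flat over $\hE$
\begin{equation}\label{seq}
0\lto P\otimes\cO_Q\lto\cC\lto\cO_\Lambda\lto0 .
\end{equation}
{\rm 2)} The sheaf $\cK=\cP\otimes\cC$ on $E\times Q$ admits an equivariant
structure for the involution $\tau\times c$.
\end{lemma}

\begin{proof}
The inclusion $P\subset\cS$ gives a map $P\otimes\cO_Q\to\cC$. Its cokernel is
the cokernel of the first row $(\alpha,\beta)$ of $\varphi$, that is,
$\cO_\Lambda$. Outside $\Lambda$ the map is a surjection between line bundles on
$Q$. Since $Q$ is integral, the map is injective. The outer terms of \eqref{seq}
are flat over $\hE$, hence so is $\cC$.

The relation $s\varphi=c(\varphi)s$ shows that $s$ induces an isomorphism
$c^*\cC\cong\cC\otimes P$. Combining it with \eqref{poin} we get
$$
\theta:(\tau\times c)^*\cK\cong\cK\otimes P^{\otimes2}\cong\cK .
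$$
Applied twice, the isomorphism $s$ gives the identity of $\cS$. Applied twice,
the isomorphism \eqref{poin} gives an automorphism of $\cP$, which is a constant.
Thus $\theta\circ(\tau\times c)^*\theta$ is a nonzero constant, and after
rescaling $\theta$ it becomes the identity.
\end{proof}

Let $p$ be the projection of $E\times Q\times V_0$ onto $E\times V_0$. Let
$q:E\times Q\times V_0\to Y$ be the projection along $E$ followed by $j$. Define
$$
\Phi:\db{E\times V_0}\lto\db{Y},\qquad \Phi(A)=\bR q_*(p^*A\otimes\cK).
$$
By flat base change and the projection formula we have $\Phi\cong\Theta\circ F$.
Here
$$
F:\db{E\times V_0}\lto\db{\hE\times V_0}
$$
is the Fourier--Mukai transform over $V_0$ with kernel $\cP$, and
$$
\Theta:\db{\hE\times V_0}\lto\db{Y},\qquad\Theta(B)=j_*(\rho^*B\otimes\cC).
$$
The functor $F$ is an equivalence, with the inverse given by the kernel
$\cP^{-1}[1]$. This is Mukai's theorem \cite{Mu}; the identities between kernels
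which express it are preserved by taking the product with $V_0$. Both $F$ and
$F^{-1}$ preserve perfect complexes.

\begin{proposition}\label{theta}
The functor $\Theta$ has a right adjoint. Both functors preserve perfect
complexes, and $\Theta$ induces an equivalence
$\dsing{\hE\times V_0}\cong\dsing{Y}$.
\end{proposition}

\begin{proof}
The sequence \eqref{seq} gives a functorial exact triangle
\begin{equation}\label{tri}
j_*\rho^*(B\otimes P)\lto\Theta(B)\lto i_*\lambda^*B .
\end{equation}
By flat base change in \eqref{diag}, its first term is the pullback to $Y$ of a
bounded complex on the smooth variety $\hE\times V$. So this term is perfect for
every $B$. The last term is perfect when $B$ is, because $i$ is a regular
embedding. Hence $\Theta$ preserves perfect complexes.

On the derived categories of quasi-coherent sheaves $\Theta$ has the right
adjoint
$$
\Theta^!(R)=\bR\rho_*\rhom(\cC,j^!R).
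$$
By \eqref{seq} it fits into an exact triangle
$$
\bR\lambda_*\,i^!R\lto\Theta^!(R)\lto\bR\rho_*\,j^!R\otimes P^{-1}.
$$
As $i$ and $j$ are regular embeddings, the functors $i^!$ and $j^!$ differ from
$\bL i^*$ and $\bL j^*$ by shifts and twists by line bundles. The morphisms
$\lambda$ and $\rho$ are flat and projective. Therefore $\Theta^!$ preserves
bounded complexes with coherent cohomology, and it preserves perfect complexes.

Finally, by \eqref{tri} the functors $\Theta$ and $i_*\lambda^*$ induce
isomorphic functors on the categories of singularities. Restrict to the open part
$z\ne0$ of $Y$, which is allowed by Lemma \ref{loc}. There $i_*\lambda^*$ becomes
the functor of Theorem \ref{kn} for the variety $\hE\times V$, the potential $W$
and the bundle $\cE=\cO\oplus P$. The coordinates on $\cE$ are $(\alpha,\beta)$,
and those on $\cE^\vee$ are $(\delta,-\gamma)$. Hence it is an equivalence.
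\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{theta} the functor $\Phi$ induces an equivalence
$\dsing{E\times V_0}\cong\dsing{Y}$. Its right adjoint
$$
\Psi=F^{-1}\circ\Theta^!\cong\bR p_*\rhom(\cK,q^!(\cdot))
$$
preserves perfect complexes. The morphisms $p$ and $q$ are equivariant, and $\cK$
is an equivariant sheaf by Lemma \ref{spin}. So the formulas for $\Phi$ and
$\Psi$ in terms of $p$, $q$ and $\cK$ define an adjoint pair of functors between
the equivariant categories, compatible with forgetting the action. Lemma
\ref{lift} now gives $\dsingg{E\times V_0}\cong\dsingg{Y}$.
\end{proof}

For the applications it is convenient to cancel one of the four coordinates on
$H$.

\begin{corollary}\label{three}
Let $V$ be a smooth variety with an action of $G$ and an invariant regular
function $f$. Let $G$ act on the line $\Af^1$ by $t\mapsto-t$. Let $u,v,w$ be
the coordinates on the total space of $\cO\oplus P\oplus P$ over $\hE$, and let
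$G$ act on this space by $(u,v,w)\mapsto(u,v,-w)$. Then
$$
\DB\bigl((E\times V\times\Af^1)/G,\;f+t^2\bigr)\cong
\DB^G\bigl(V\times\Tot(\cO\oplus P\oplus P),\;f+u^2-v^2+w^2\bigr).
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $V\times\Af^1$ and $W=f+t^2$. Introduce new
coordinates on $H$ by
$$
\alpha=u+t',\qquad\delta=u-t',\qquad\beta=v+w,\qquad\gamma=v-w .
$$
The involution $c$ fixes $u,v$ and changes the signs of $t',w$. We have
$$
W+\det\varphi=(f+u^2-v^2+w^2)+(t+t')(t-t').
$$
The last summand is removed by the equivariant part of Theorem \ref{kn} with
$\cE=\cO\otimes\chi$.
\end{proof}

\section{Application to Landau--Ginzburg models}

A Landau--Ginzburg model is, for our purposes, a smooth variety $X$ together with
a potential $W$. Following \cite{Or1, Or2}, we take the product of the categories
$\DB(X,W-\mu)$ over all $\mu\in\CC$ as its category of D-branes of type B. We
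call two models {\sf B-equivalent} if these factors are equivalent for every
$\mu$. In the statements below the function $f$ is arbitrary and can be replaced
by $f-\mu$. So in the proofs it is enough to treat $\mu=0$.

The left hand side in Corollary \ref{three} is an ordinary Landau--Ginzburg
model, while the right hand side is an orbifold. We consider two cases in which
the orbifold can be replaced by a variety.

Let $C$ be an elliptic curve with a line bundle $L$ of order two. The surface
$\Tot(L)$ carries the potential $t^2$, where $t$ is the tautological section. The
bundle $L$ defines an \'etale double cover $E\to C$, whose deck transformation is
the translation by a point $a$ of order two. Thus
$\Tot(L)=(E\times\Af^1)/G$. We call the pair $(\hE,P)$ attached to $(E,a)$ in the
previous section the {\sf dual} of $(C,L)$.

\begin{theorem}\label{odd}
Let $S$ be a smooth variety with a regular function $f$. Then the
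Landau--Ginzburg models
$$
\bigl(S\times\Tot(L),\;f+t^2\bigr)\qquad\text{and}\qquad
\bigl(S\times\Tot(P)\times\Af^1,\;f+v^2+u^2\bigr),
$$
whose dimensions differ by one, are B-equivalent.
\end{theorem}

\begin{proof}
Apply Corollary \ref{three} to $V=S$ with the trivial action. On the right hand
side $G$ acts only on the coordinate $w$. By Proposition \ref{root} the resulting
category is $\DB(S\times\Tot(\cO\oplus P),\,f+u^2-v^2)$. It remains to multiply
$v$ by $\sqrt{-1}$.
\end{proof}

\begin{corollary}\label{one}
Let $C=\CC/\ZZ[i]$, let $a=(1+i)/2$, and let $M$ be the total space of
$L=\cO_C([a]-[0])$. For every smooth variety $S$ with a regular function $f$ the
models
$$
(S\times M,\;f+t^2)\qquad\text{and}\qquad(S\times M\times\Af^1,\;f+t^2+u^2)
$$
are B-equivalent.
\end{corollary}

\begin{proof}
We have to check that $(C,L)$ is isomorphic to its dual. Multiplication by $1+i$
is a double cover $C\to C$ with kernel $\{0,a\}$. Under the usual identification
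$\Pic^0(C)\cong C$, pullback along this cover is multiplication by $1-i$, whose
kernel is also $\{0,a\}$. So this is the cover defined by $L$, and we can take
$E=C$ with the same point $a$. Under the same identification $\hE\cong C$ the
bundle $P$ is $\cO_C([a]-[0])=L$.
\end{proof}

Keep this pair $(C,L)$. For $n\ge1$ consider the family of quadratic cones
$$
X_n=\{t^2+x_1^2+\dots+x_{n-1}^2=0\}\subset
\PP\bigl(L\oplus\cO_C^{\oplus(n-1)}\oplus\cO_C\bigr),
$$
where $(t:x_1:\dots:x_{n-1}:z)$ are the homogeneous coordinates. It is a
projective scheme of dimension $n$. It is a divisor in a smooth variety, and
hence Gorenstein. Its singular locus is the curve of vertices, which is
isomorphic to $C$. For $n\ge3$ it is a normal variety.

\begin{corollary}\label{alln}
The categories $\dsing{X_n}$, $n\ge1$, are all equivalent, and their Grothendieck
group is not zero.
\end{corollary}

\begin{proof}
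By Lemma \ref{loc} we have
$\dsing{X_n}\cong\DB(M\times\Af^{n-1},\,t^2+\sum x_k^2)$. So the first statement
follows from Corollary \ref{one} by induction. The local ring of $X_1$ at its
generic point has length two. Hence the generic length of a sheaf, taken modulo
two, defines a surjection $K_0(\dsing{X_1})\to\ZZ/2$.
\end{proof}

Thus the exception allowed by Theorem \ref{parity} occurs for every odd
difference of dimensions, and the conclusion of that theorem cannot be
strengthened to the vanishing of $K_0$.

We pass to the second case, in which the involution of $V$ is a reflection. Let
$S$ be a smooth variety with a line bundle $N$, and let
$g\in H^0(S,N^{\otimes2})$ be a section whose zero scheme is a smooth divisor.
Denote by
$$
\widetilde S=\{y^2=g\}\subset\Tot(N)
$$
the corresponding double cover, on which $G$ acts by $y\mapsto-y$. The following
proposition is the McKay correspondence for a family of $A_1$-singularities in
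the presence of a potential (compare \cite{QV, BP, Io}).

\begin{proposition}\label{mckay}
Let $f$ be a regular function on $S$, and let $P$ be a line bundle on $S$ with
$P^{\otimes2}\cong\cO_S$. Let $G$ act on $V=\widetilde S\times_S\Tot(P)$ by
$(y,w)\mapsto(-y,-w)$. Then
$$
\DB^G(V,\;f+w^2)\cong\DB\bigl(\Tot(P\otimes N^{-1}),\;f+gx^2\bigr),
$$
where $x$ is the tautological section of $P\otimes N^{-1}$.
\end{proposition}

\begin{proof}
Put $\xi=w^2$ and $\eta=yw$. The quotient $\pi:V\to X=V/G$ is given over $S$ by
the equation $g\xi=\eta^2$, and the potential descends to $W=f+\xi$. Let
$r:Z\to X$ be the blow-up of the singular locus $g=\xi=\eta=0$. The ratio $y:w$
embeds $Z$ in $X\times_S\PP(N\oplus P)$. Consider the bundle
$\cT=\cO_Z\oplus\cO_Z(1)$ and the skew group algebra $\cA=\pi_*\cO_V\rtimes G$ on
$X$.

Over the locus $g\ne0$ the action is free and $r$ is an isomorphism. Near the
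locus $g=0$, after trivializing $N$ and $P$, the functions $g,\xi,\eta$ give a
smooth morphism from $X$ to $\Af^2/\{\pm1\}$. The varieties $V$ and $Z$ are the
pullbacks of $\Af^2$ and of the minimal resolution. It follows from the surface
case \cite{KV} that $\send\,\cT$ has no higher direct images and that
$r_*\send\,\cT$ is reflexive. Outside the singular locus $\cT$ coincides with
$\pi_*\cO_V$, and its algebra of endomorphisms is $\cA$. Since $\cA$ is also
reflexive, we get $\bR r_*\send\,\cT\cong\cA$.

The function $W$ is not a zero divisor on $Z$ or in $\cA$. Therefore the
restriction $\cT_0$ of $\cT$ to $Z_0$ satisfies
$\bR r_*\send\,\cT_0\cong\cA/W\cA$. Locally on $X$ the bundle $\cT_0$ generates
the derived category of $Z_0$, because $Z_0$ is closed in a $\PP^1$-bundle. So
$\cT_0$ is a relative tilting bundle. By tilting theory (see \cite[\S7]{HV}) the
functor $\bR r_*\rhom(\cT_0,\cdot)$ is an equivalence of $\db{Z_0}$ with the
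bounded derived category of coherent $\cA/W\cA$-modules, which is $\dbg{V_0}$.
Under this equivalence perfect complexes correspond to complexes of locally
finite projective dimension over $\cA/W\cA$. These are exactly the perfect
objects of $\dbg{V_0}$, since the order of $G$ is invertible. Thus
$\DB^G(V,W)\cong\DB(Z,W)$.

The chart of $Z$ with the coordinate $x=w/y$ is $\Tot(P\otimes N^{-1})$, and on
it $W=f+gx^2$. The other chart has the coordinate $x'=y/w$ and the equation
$g=\xi x'^2$. The complement of the first chart is given by $x'=0$. At its points
the vector $\partial/\partial\xi$ is tangent to $Z$, and
$\partial W/\partial\xi=1$. Hence all singular points of $Z_0$ lie in the first
chart, and Lemma \ref{loc} finishes the proof.
\end{proof}

We return to the notation $E$, $\hE$, $P$ of the previous section.

\begin{theorem}\label{cover}
Let $S$, $N$, $g$ and $\widetilde S$ be as above, and let $f$ be a regular
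function on $S$. Denote by $T$ the total space of the bundle
$\cO\oplus P\oplus(P\otimes N^{-1})$ on $S\times\hE$, with the coordinates
$u,v,x$. Then the Landau--Ginzburg models
$$
\bigl((E\times\widetilde S\times\Af^1)/G,\;f+t^2\bigr)\qquad\text{and}\qquad
\bigl(T,\;f+gx^2+u^2-v^2\bigr)
$$
are B-equivalent.
\end{theorem}

\begin{proof}
Apply Corollary \ref{three} to $V=\widetilde S$. Then apply Proposition
\ref{mckay} to the base $S\times\Tot(\cO\oplus P)$ with the function
$f+u^2-v^2$.
\end{proof}

\begin{example}
Let $S=\Af^1$ with the coordinate $g$, and let $f=g^k$ with $k\ge3$. The
potentials in Theorem \ref{cover} are
$$
y^{2k}+t^2\qquad\text{and}\qquad g^k+gx^2+u^2-v^2 .
$$
Each zero fiber is singular exactly along an elliptic curve. At every point of
this curve the transversal singularity has type $A_{2k-1}$ in the first case and
type $D_{k+1}$ in the second. The Milnor numbers are $2k-1$ and $k+1$, and the
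coranks are $1$ and $2$. So the transversal singularities cannot be identified by
adding squares, although the categories of singularities are equivalent.
\end{example}

\begin{example}
Let $S=\PP^n$ and $f=0$, and let $g$ define a smooth hypersurface of degree $2d$
with $d\ge n+2$. The reduced singular locus of the first zero fiber is
$(E\times\widetilde S)/G$. It has Kodaira dimension $n$, because $\widetilde S$
is of general type. The reduced singular locus of the second zero fiber is the
ruled variety $\PP^n\times\hE$.
\end{example}

\begin{thebibliography}{Or2}

\bibitem[AB]{AB} N.~Addington, D.~Bragg, {\it Hodge numbers are not derived
invariants in positive characteristic}, Math. Ann. 387 (2023).

\bibitem[Am]{Am} C.~Amiot, {\it Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009),
2525--2590.

\bibitem[BP]{BP} V.~Baranovsky, J.~Pecharich, {\it On equivalences of derived and
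singular categories}, arXiv:0907.3717.

\bibitem[Bu]{Bu} R.-O.~Buchweitz, {\it Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CR]{CR} N.~Carqueville, I.~Runkel, {\it Orbifold completion of defect
bicategories}, arXiv:1210.6363.

\bibitem[Cr]{Cr} C.~Crossley, {\it Odd Kn\"orrer periodicity as a double cover},
arXiv:2605.27614.

\bibitem[HV]{HV} L.~Hille, M.~Van den Bergh, {\it Fourier--Mukai transforms},
Handbook of tilting theory, London Math. Soc. Lecture Note Ser. 332, 2007,
147--177.

\bibitem[HK]{HK} Z.~Hua, B.~Keller, {\it Cluster categories and rational curves},
Geom. Topol. 28 (2024).

\bibitem[Io]{Io} A.~Ionov, {\it McKay correspondence and orbifold equivalence},
arXiv:2202.12135.

\bibitem[Ka1]{Ka1} M.~Kalck, {\it A new equivalence between singularity
categories of commutative algebras}, arXiv:2103.06584.

\bibitem[Ka2]{Ka2} M.~Kalck, {\it Classifying dg-categories of matrix
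factorizations}, arXiv:2108.03292.

\bibitem[KV]{KV} M.~Kapranov, E.~Vasserot, {\it Kleinian singularities, derived
categories and Hall algebras}, Math. Ann. 316 (2000), 565--576.

\bibitem[Kn]{Kn} H.~Kn\"orrer, {\it Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem[Ma]{Ma} H.~Matsui, {\it Singular equivalences of commutative noetherian
rings and reconstruction of singular loci}, J. Algebra 522 (2019), 170--194.

\bibitem[Mu]{Mu} S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Or1]{Or1} D.~Orlov, {\it Triangulated categories of singularities and
D-branes in Landau--Ginzburg models}, Tr. Mat. Inst. Steklova 246 (2004),
240--262.

\bibitem[Or2]{Or2} D.~Orlov, {\it Triangulated categories of singularities and
equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006), 1827--1840.
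Statements are numbered as in the arXiv version.

\bibitem[Pr]{Pr} A.~Preygel, {\it Thom--Sebastiani \& duality for matrix
factorizations}, arXiv:1101.5834.

\bibitem[QV]{QV} A.~Quintero V\'elez, {\it McKay correspondence for
Landau--Ginzburg models}, arXiv:0711.4774.

\bibitem[Sc]{Sc} C.~Schnell, {\it The fundamental group is not a derived
invariant}, Derived categories in algebraic geometry, Eur. Math. Soc., 2012,
279--285.

\bibitem[Te]{Te} C.~Teleman, {\it Matrix factorisation of Morse--Bott functions},
arXiv:1611.07057.

\end{thebibliography}

\end{document}
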